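\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Gaff}{\widehat{\mathfrak{g}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CP}{\mathfrak{P}}
\newcommand{\lCP}{\widehat{\mathfrak{P}}}
\newcommand{\lCQ}{\widehat{\mathcal{Q}}}
\newcommand{\qc}{\chi_q}
\newcommand{\nqc}{\widetilde{\chi}_q}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bn}{\mathbf{n}}
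\newcommand{\Bw}{\bm{\omega}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Zer}{\mathsf{Z}}
\newcommand{\Pol}{\mathsf{P}}
\allowdisplaybreaks

\begin{document}
\title[Asymptotic TQ relations from zeros and poles]{Asymptotic TQ relations for quantum affine superalgebras from zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhang's three-term TQ relations for the asymptotic modules of quantum affine $\mathfrak{gl}(M|N)$, for every Dynkin node and in the full range of parameters. The composition factors of a tensor product are located by comparing the zeros and the poles of highest $\ell$-weights, after which only a computation on two vectors remains.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

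\section*{Introduction}
Let $\Glie=\mathfrak{gl}(M|N)$ with $M,N\geq 1$, and let $q\in\BC^{\times}$ have infinite order. Write $U_q(\Gaff)$ for the corresponding quantum affine superalgebra and $Y_q(\Glie)$ for its Borel subalgebra. The main theorem of H.~Zhang's paper \cite{Z} is a pair of three-term identities between classes of $U_q(\Gaff)$-modules. We give a new and much shorter proof of it.

\medskip

\noindent{\bf 1. Baxter's relations.} Baxter's TQ relation \cite{Baxter} expresses the product of a transfer matrix and an auxiliary operator $Q$ as a combination of two shifts of $Q$. Since \cite{BLZ} it has been understood as the trace of an identity between representations of a Borel subalgebra. For non-graded quantum affine algebras these representations belong to the category $\BGG$ of Hernandez--Jimbo \cite{HJ}, and the operators $Q$ come from the prefundamental modules \cite{FH}. Three-term relations in arbitrary rank were obtained in \cite{HL,FJMM}.

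\medskip

\noindent{\bf 2. Asymptotic representations.} The whole algebra does not act on prefundamental modules. Zhang \cite{Z5} introduced $U_q(\Gaff)$-modules $\CW_{c,a}^{(i)}$ to replace them; here $i$ is a Dynkin node and $a,c\in\BC^{\times}$. The highest $\ell$-weight of $\CW_{c,a}^{(i)}$ is given by the function
$$c\,\frac{1-zac^{-2}}{1-za}$$
placed at the node $i$. We call $ac^{-2}$ its zero and $a$ its pole. The normalized $q$-character of this module does not depend on the zero, and all spectral parameters in it belong to the coset $aq^{\BZ}$ of the pole.

\medskip

\noindent{\bf 3. Main result.} We prove \cite[Theorem 5.3]{Z}, restated below as Theorem \ref{thm:main}. It consists of two identities
$$[\CN][\CW]=[S_1]+[S_2],\qquad [M][\CW]=[S_3]+[S_4],$$
in which $\CW$ is an asymptotic module and each $S_k$ is a tensor product of asymptotic and one-dimensional modules. The existence of $\CN$ is itself a result of \cite{Z}, and we prove it too (Proposition \ref{prop:N}). No hypothesis is added: the node may be odd, $\Glie$ may be $\mathfrak{gl}(N|N)$, and the first identity holds for all values of the parameters. The second identity is the one from which Bethe Ansatz Equations are derived in \cite[Section 9]{Z}.

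\medskip

\noindent{\bf 4. Proofs.} The proof in \cite{Z} establishes tableau formulas for $q$-characters, uses them to eliminate $\ell$-weights from auxiliary finite-dimensional modules, and deduces TQ relations over $Y_q(\Glie)$. It then proves a cyclicity theorem for Kirillov--Reshetikhin modules, and constructs $\CN$ as an inductive limit. We replace all of this by three steps.
\begin{itemize}
\item[(a)] The poles restrict the $\ell$-weights of a tensor product. A duality exchanges poles with zeros and preserves composition factors, so these are restricted by the zeros as well (Proposition \ref{prop:two-sided}).
\item[(b)] For generic parameters the zeros of $M$ and $\CW$ all lie in one coset $aq^{\BZ}$. Thus only the $\ell$-weights of $M$ supported on this coset matter, and a direct computation shows that there are two of them (Lemma \ref{lem:two}). This gives the second identity, and its dual is the first.
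\item[(c)] For arbitrary parameters, $\CN$ is a direct sum of composition factors of one tensor product of $Y_q(\Glie)$-modules (Section \ref{sec:asym}).
\end{itemize}
Even and odd nodes are treated together. The outside input consists of two Drinfeld relations from \cite{Z3} and of the basic properties of $\BGG$ and $\CW_{c,a}^{(i)}$ from \cite{Z5}. All of it is also input to the original proof, and no result first proved in \cite{Z} is assumed.

\medskip

\noindent{\bf 5. Related work.} A shortcut to the second identity is indicated after \cite[Theorem 5.3]{Z}; it avoids cyclicity but keeps the elimination of $\ell$-weights. The elliptic and Yangian analogues \cite{Z6,Z7} rest on exact sequences of Kirillov--Reshetikhin modules. In the non-graded case, relations of this kind can also be reached through the Drinfeld coproduct \cite{FJMM}, or through shifted algebras \cite{H}, whose category $\BGG$ is compared with the Borel one by shuffle algebra methods in \cite{N,HN}. Presentations and coproducts for shifted superalgebras have appeared recently \cite{HLL,LT}; we do not need them.

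Several ideas below are borrowed. The duality is that of \cite[Lemma 1.9]{Z}, which goes back to \cite{HL}. Comparing a tensor product with its dual is how \cite[Lemma 5.1]{FJMM} and \cite[Corollary 4.3]{Z} prove that products of prefundamental modules are irreducible. Step (a) carries this idea over to modules having both zeros and poles, where it also controls reducible products. The two vectors of step (b) imitate the two-dimensional modules of shifted algebras in \cite{H}. Step (c) was suggested by the factorization of $q$-characters in \cite{FH,N}. Known auxiliary statements are attributed where they occur, and are reproved.

\medskip

Section \ref{sec:basics} fixes notation and sets up the duality. Step (a) is carried out in Section \ref{sec:poles} and step (b) in Section \ref{sec:two}. The main theorem is stated and proved in Section \ref{sec:main}, granting the existence of $\CN$, which is the subject of Section \ref{sec:asym}.

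\section{Basics on quantum affine superalgebras}\label{sec:basics}
Our notation is that of \cite{Z}. The papers \cite{Z3,Z5} use the opposite Gauss decomposition, and we quote them after the change of conventions described in \cite[Remark 1.2]{Z}.

Let $\kappa=M+N$, $I=\{1,\dots,\kappa\}$ and $I_0=I\setminus\{\kappa\}$. The weight lattice has a basis $(\epsilon_l)_{l\in I}$, where the parity $|\epsilon_l|\in\BZ_2$ is even exactly for $l\leq M$, and carries the form $(\epsilon_k,\epsilon_l)=\delta_{kl}(-1)^{|\epsilon_l|}$. The roots $\alpha_j=\epsilon_j-\epsilon_{j+1}$, $j\in I_0$, generate a monoid $\BQ^+$. For $l\in I$, $i,j\in I_0$ and $c\in\BC^{\times}$ put
$$q_l=q^{(\epsilon_l,\epsilon_l)},\quad \hat q_j=q_{j+1},\quad \tau_j=q^{M-N+1}(q_1\cdots q_j)^{-1},\quad c_{ij}=c^{(\alpha_i,\alpha_j)}.$$
In particular $q_{ij}=q^{(\alpha_i,\alpha_j)}$. We write $j\sim i$ if $j\in I_0$ and $|i-j|=1$; in this case $c_{ij}=c^{\pm1}$.

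An \emph{$\ell$-weight} is an element $\Bf=((f_l(z))_{l\in I};\varepsilon)$ of the group $\lCP=(\BC[[z]]^{\times})^I\times\BZ_2$. Those independent of $z$ form the subgroup $\CP$ of \emph{weights}, into which the weight lattice embeds by $q^{\lambda}=((q^{(\epsilon_l,\lambda)})_{l\in I};|\lambda|)$. For $j\in I_0$ and $b\in\BC^{\times}$, let $A_{j,b}$ be the $\ell$-weight of parity $|\alpha_j|$ with components
\begin{equation}\label{eq:A}
(A_{j,b})_l(z)=\frac{q^{(\epsilon_l,\alpha_j)}-zb\tau_j^{-1}q^{-(\epsilon_l,\alpha_j)}}{1-zb\tau_j^{-1}}.
\end{equation}

\subsection{Quantum superalgebras}
The Hopf superalgebra $U_q(\Gaff)$ is generated by the coefficients of two matrices $S(z)=(s_{kl}(z))$ and $T(z)$, series in $z$ and $z^{-1}$ respectively, which satisfy the RTT relations for the Perk--Schultz matrix \cite[Section 3.1]{Z3}. The coefficients of $S(z)$ and the inverses of the group-like elements $s_{ll}(0)$ generate the Hopf subalgebra $Y_q(\Glie)$. The series $s_{kl}(z)$ has weight $\epsilon_k-\epsilon_l$, and the antipode $\Sm$ sends it to the $(k,l)$ entry of $S(z)^{-1}$. For $b\in\BC^{\times}$, the substitution $z\mapsto zb$ in $S(z),T(z)$ defines a Hopf automorphism $\Phi_b$.

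Factor $S(z)=S_+(z)K^+(z)S_-(z)$ into upper unitriangular, diagonal and lower unitriangular matrices, and define $K^-(z)$ from $T(z)$ in the same way. The diagonal entries $K_l^{\pm}(z)$ have mutually commuting coefficients. Put
$$\phi_j^{\pm}(z)=\sum_{n\in\BZ}\phi^{\pm}_{j,n}z^n=K_j^{\pm}(z\tau_j)K_{j+1}^{\pm}(z\tau_j)^{-1}.$$
By \cite[Theorem 3.5]{Z3}, $U_q(\Gaff)$ is generated by the coefficients of the $K_l^{\pm}(z)$ and of currents $x_j^{\pm}(w)=\sum_{n\in\BZ}x_{j,n}^{\pm}w^n$ of weight $\pm\alpha_j$ and parity $|\alpha_j|$, and
\begin{gather}
K_l^{\eta}(z)\,x_j^{\pm}(w)=(A_{j,1/w})_l(z)^{\pm1}\,x_j^{\pm}(w)\,K_l^{\eta}(z),\label{eq:Kx}\\
[x_{k,m}^+,x_{j,n}^-]=\delta_{jk}\,\frac{\phi^+_{j,m+n}-\phi^-_{j,m+n}}{q_j-q_j^{-1}}.\label{eq:xx}
\end{gather}
In \eqref{eq:Kx} the rational function is expanded at $z=0$ for $\eta=+$ and at $z=\infty$ for $\eta=-$. The bracket in \eqref{eq:xx} is the supercommutator. These relations allow us to write any element of $U_q(\Gaff)$ with the $x^-$ on the left and the $x^+$ on the right.

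\subsection{Category $\BGG$}
The objects of $\BGG$ are the $Y_q(\Glie)$-modules $V$ which are direct sums of finite-dimensional weight spaces for the $s_{ll}(0)$ and the parity, with weights in a finite union of cones $p\,q^{-\BQ^+}$, $p\in\CP$. For $\Bf=((f_l(z))_l;\varepsilon)$, let $V_{\Bf}$ be the joint generalized eigenspace of the $K_l^+(z)$ with eigenvalues $f_l(z)$, in parity $\varepsilon$. The $q$-character of $V$ is $\qc(V)=\sum_{\Bf}(\dim V_{\Bf})\,\Bf$. Inequalities between such sums are meant coefficientwise.

Each irreducible module has a well-defined finite multiplicity in $V$, and we call it a \emph{composition factor} if this multiplicity is positive. The class $[V]$ in the completed Grothendieck ring $K_0(\BGG)$ is the possibly infinite sum of the composition factors, counted with multiplicity.

For $\Bf\in\lCP$ put $\phi_j^{\Bf}(z)=f_j(z\tau_j)/f_{j+1}(z\tau_j)$. Let $\BR$ be the group of those $\Bf$ for which all $\phi_j^{\Bf}$ are rational, and write $\Bf\equiv\Bg$ if all $\phi_j^{\Bf}/\phi_j^{\Bg}$ are constant. Let $\BR_U\subset\BR$ be the subgroup of those $\Bf$ whose components $f_l$ are products of functions $c\frac{1-zbc^{-2}}{1-zb}$.

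For $h\in\BC[[z]]^{\times}$, let $[h]_j$ be the even $\ell$-weight with components $(h,\dots,h,1,\dots,1)$ if $j\leq M$ and $(1,\dots,1,h^{-1},\dots,h^{-1})$ if $j>M$, the change occurring after the $j$-th place. Define
$$\Psi_{j,b}=[1-zb\tau_j^{-1}]_j,\qquad \Bw^{(j)}_{c,b}=[c]_j\,\frac{\Psi_{j,bc^{-2}}}{\Psi_{j,b}}.$$
Then $\phi_k^{\Psi_{j,b}}(z)=(1-zb)^{\delta_{jk}}$. Both $\Bw^{(j)}_{c,b}$ and $A_{j,b}$ lie in $\BR_U$, and \eqref{eq:A} gives
\begin{equation}\label{eq:phiA}
\phi_j^{A_{j,b}}(z)=q_j\hat q_j\,\frac{1-zbq_j^{-2}}{1-zb\hat q_j^{2}},\qquad
\phi_k^{A_{j,b}}(z)=q_{jk}\,\frac{1-zbq_{jk}^{-1}}{1-zbq_{jk}}\quad(k\neq j).
\end{equation}

We use the following three results of \cite{Z5}.
\begin{itemize}
\item[(O1)] \cite[Lemma 6.8, Proposition 6.10]{Z5} The irreducible objects of $\BGG$ are the highest $\ell$-weight modules $L(\Bf)$, $\Bf\in\BR$. The top weight space of $L(\Bf)$ is a line on which $K_l^+(z)$ acts by $f_l(z)$. We have $\dim L(\Bf)=1$ exactly when $\Bf\equiv1$. If $\Bf\in\BR_U$, then $L(\Bf)$ extends to a $U_q(\Gaff)$-module, with $K_l^-(z)$ acting on the top line by the expansion of $f_l(z)$ at $\infty$.
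\item[(O2)] \cite[Corollary 6.9]{Z5} The map $\qc$ is an injective ring homomorphism on $K_0(\BGG)$.
\end{itemize}
Put $\nqc(L(\Bf))=\Bf^{-1}\qc(L(\Bf))$, $L^{\pm}_{j,b}=L(\Psi_{j,b}^{\pm1})$ and $\xi_{j,b}=\nqc(L^-_{j,b})$.
\begin{itemize}
\item[(O3)] \cite[Lemma 6.7, Corollary 7.4]{Z5} The sum $\xi_{j,b}$ is a power series in the $A_{k,b'}^{-1}$ with $k\in I_0$ and $b'\in bq^{\BZ}$. The asymptotic module $\CW^{(j)}_{c,b}$ is a $U_q(\Gaff)$-module in $\BGG$ with $q$-character $\Bw^{(j)}_{c,b}\,\xi_{j,b}$, and it is irreducible for $c\notin\pm q^{\BZ}$.
\end{itemize}
By looking at top weights one sees that $L(\Bf\Bg)$ is a composition factor of $L(\Bf)\otimes L(\Bg)$. Also, $\Bf\equiv\Bg$ implies that $L(\Bf)$ and $L(\Bg)$ differ by a one-dimensional tensor factor, so their normalized $q$-characters agree.

\begin{lem}\label{lem:free}
A finite product $\prod A_{j,b}^{n_{j,b}}$ with $n_{j,b}\in\BZ$ lies in $\CP$ only if all $n_{j,b}$ vanish.
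\end{lem}
\begin{proof}
Otherwise, take the least $j$ for which some $n_{j,b}$ is non-zero. The $j$-th component of the product has order $n_{j,bq_j^2}-n_{j,b}$ at $z=\tau_j/b$. It is constant, so $b\mapsto n_{j,b}$ is invariant under multiplication by $q^2$. A finitely supported function with this property is zero.
\end{proof}
For $B\subset\BC^{\times}$, let $\lCQ^-_B$ be the monoid generated by the $A_{j,b}^{-1}$ with $j\in I_0$ and $b\in B$, and let $\lCQ^-=\lCQ^-_{\BC^{\times}}$. By the lemma these monoids are free, and the sets $q^{-\beta}\lCQ^-$ for $\beta\in\BQ^+$ are pairwise disjoint. For a power series $F$ in the $A_{j,b}^{-1}$, we denote by $F|_a$ the result of setting $A_{j,b}^{-1}=0$ for all $b\notin aq^{\BZ}$. This operation is multiplicative and preserves inequalities.

\subsection{Category $\BGG'$}
A prime marks the objects attached to $\Glie'=\mathfrak{gl}(N|M)$. For $l\in I$ put $\hat l=\kappa+1-l$, and for $j\in I_0$ put $j'=\kappa-j$. Then $q'_{\hat l}=q_l^{-1}$ and $\tau'_{j'}=\tau_jq^{N-M}$. The automorphism
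$$\Bf\longmapsto\Bf^{\vee}=\big((f_{\hat l}(zq^{M-N}))_{l\in I};\varepsilon\big)$$
of $\lCP$ therefore inverts the function $\phi_j^{\Bf}$ and moves it to the node $j'$. With \eqref{eq:A} we get
\begin{equation}\label{eq:vee}
\Psi_{j,b}^{\vee}\equiv(\Psi'_{j',b})^{-1},\qquad A_{j,b}^{\vee}=A'_{j',b}.
\end{equation}
By \cite[Section 3]{Z5} there is a Hopf isomorphism $\SF:Y_q(\Glie')\to Y_q(\Glie)^{\mathrm{cop}}$ sending $s'_{kl}(z)$ to $\pm s_{\hat l\hat k}(z)$, with the sign $+$ when $k=l$. The next lemma is \cite[Lemma 1.9]{Z}, up to a spectral shift.

\begin{lem}\label{lem:dual}
There is an exact equivalence $\BGG\to\BGG'$ which reverses tensor products and sends $L(\Bf)$ to $L'(\Bf^{\vee})$.
\end{lem}
\begin{proof}
Take the pullback by $\SG=\Phi_{q^{M-N}}\circ\Sm\circ\SF\circ\Sm'^{-1}$. This is a superalgebra isomorphism $Y_q(\Glie')\to Y_q(\Glie)$ which reverses the coproduct, and
\begin{equation}\label{eq:G}
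\SG\big(\Sm'(s'_{ll}(z))\big)=\Sm\big(s_{\hat l\hat l}(zq^{M-N})\big).
\end{equation}
Setting $z=0$ shows that the pullback changes a weight $p$ into $p^{\vee}$. As $(q^{\alpha_j})^{\vee}$ is the weight of the simple root $\alpha'_{j'}$, we obtain an equivalence $\BGG\to\BGG'$ which preserves top weight spaces.

Let $v$ be a top vector of $L(\Bf)$. The off-diagonal entries of $S_+(z)^{-1}$ raise weights, so they kill $v$. From $S^{-1}=S_-^{-1}(K^+)^{-1}S_+^{-1}$ we get $\Sm(s_{ll}(z))v=f_l(z)^{-1}v$. The same formula holds for $\Glie'$, so \eqref{eq:G} shows that the pullback of $L(\Bf)$ has highest $\ell$-weight $\Bf^{\vee}$.
\end{proof}

\section{Zeros, poles and composition factors}\label{sec:poles}
Every $\Bf\in\BR$ satisfies $\Bf\equiv\prod\Psi_{j,b}^{n_{j,b}}$ for a unique finitely supported family of integers $n_{j,b}$. We call $(j,b)$ a \emph{zero} of $\Bf$ if $n_{j,b}>0$ and a \emph{pole} if $n_{j,b}<0$, and count it with multiplicity $|n_{j,b}|$. Let $\Zer(\Bf)$ be the union of the cosets $bq^{\BZ}$ over the zeros, and $\Pol(\Bf)$ the union over the poles. Put
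$$\xi(\Bf)=\prod_{(j,b)\ \text{pole of}\ \Bf}\xi_{j,b}.$$
We say that $\Bf$ is \emph{balanced} if it has equally many zeros and poles at each node $j$. The elements of $\BR_U$ and of $\CP$ are balanced.

\begin{lem}\label{lem:bound}
If $\Bf$ has at each node at most as many zeros as poles, then $\nqc(L(\Bf))\leq\xi(\Bf)$. In particular, all $\ell$-weights of $L(\Bf)$ lie in $\Bf\lCQ^-_{\Pol(\Bf)}$.
\end{lem}
\begin{proof}
Match the zeros with distinct poles at the same nodes. Up to $\equiv$, this writes $\Bf$ as a product over its poles $(j,b)$ of factors $\Bw^{(j)}_{c,b}$ or $\Psi_{j,b}^{-1}$. By (O2) and (O3), the corresponding tensor product of modules $\CW^{(j)}_{c,b}$ and $L^-_{j,b}$, times a one-dimensional module, has $q$-character $\Bf\,\xi(\Bf)$. It has $L(\Bf)$ as a composition factor.
\end{proof}

\begin{prop}\label{prop:two-sided}
Let $\Bf_1,\dots,\Bf_r$ be balanced, $Z=\bigcup_k\Zer(\Bf_k)$ and $P=\bigcup_k\Pol(\Bf_k)$. Every composition factor of $L(\Bf_1)\otimes\cdots\otimes L(\Bf_r)$ has the form $L(\Bf_1\cdots\Bf_r\Ba)$ with $\Ba\in\lCQ^-_{Z\cap P}$.
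\end{prop}
\begin{proof}
Write the composition factor as $L(\Bf_1\cdots\Bf_r\Ba)$ with $\Ba\in\BR$. Its highest $\ell$-weight is an $\ell$-weight of the tensor product, so $\Ba\in\lCQ^-_P$ by Lemma \ref{lem:bound}. By Lemma \ref{lem:dual}, $L'(\Bf_1^{\vee}\cdots\Bf_r^{\vee}\Ba^{\vee})$ is a composition factor of $L'(\Bf_r^{\vee})\otimes\cdots\otimes L'(\Bf_1^{\vee})$. By \eqref{eq:vee}, $\Bf_k^{\vee}$ is balanced and $\Pol(\Bf_k^{\vee})=\Zer(\Bf_k)$. Lemma \ref{lem:bound} for $\Glie'$ and the second formula of \eqref{eq:vee} now give $\Ba\in\lCQ^-_Z$. Since $\lCQ^-$ is free, $\Ba\in\lCQ^-_{Z\cap P}$.
\end{proof}

As a first consequence we recover \cite[Proposition 7.7]{Z}.
\begin{cor}\label{cor:separated}
If $\Bf$ is balanced and $\Zer(\Bf)\cap\Pol(\Bf)=\emptyset$, then $\nqc(L(\Bf))=\xi(\Bf)$.
\end{cor}
\begin{proof}
Matching zeros with poles writes $\Bf$, up to $\equiv$, as a product of factors $\Bw^{(j)}_{c,b}$ with $c^2\notin q^{\BZ}$. The corresponding asymptotic modules are irreducible by (O3). By Proposition \ref{prop:two-sided}, so is their tensor product, and its normalized $q$-character is $\xi(\Bf)$.
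\end{proof}

\section{Length-two representations}\label{sec:two}
From now on we fix $i\in I_0$ and $a\in\BC^{\times}$. For $c\in\BC^{\times}$ define, as in \cite{Z},
$$\Bm_{c,a}^{(i)}=\Bw^{(i)}_{q_i,a}\prod_{j\sim i}\Bw^{(j)}_{c_{ij}^{-1},\,aq_{ij}^{-1}c_{ij}^{-2}},\qquad
\Bn_{c,a}^{(i)}=\Bw^{(i)}_{\hat q_i,a\hat q_i^2}\prod_{j\sim i}\Bw^{(j)}_{c_{ij}^{-1},\,aq_{ij}},$$
and $M^{(i)}_{c,a}=L(\Bm^{(i)}_{c,a})$. We abbreviate these two elements of $\BR_U$ to $\Bm$ and $\Bn$. For $j\sim i$ put
$$b_j=aq_{ij}^{-1}c_{ij}^{-2},\qquad e_j=aq_{ij}c_{ij}^{2}.$$
These numbers lie outside $aq^{\BZ}$ when $c^2\notin q^{\BZ}$. For all $c,d\in\BC^{\times}$, the definitions and \eqref{eq:phiA} give the following formulas, with products over $j\sim i$:
\begin{equation}\label{eq:table}
\begin{aligned}
\Bm&\equiv\frac{\Psi_{i,aq_i^{-2}}}{\Psi_{i,a}}\prod\frac{\Psi_{j,aq_{ij}^{-1}}}{\Psi_{j,b_j}},
&\Bn&\equiv\frac{\Psi_{i,a}}{\Psi_{i,a\hat q_i^2}}\prod\frac{\Psi_{j,e_j}}{\Psi_{j,aq_{ij}}},\\
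\Bm\Bw^{(i)}_{d,ad^2}&\equiv\frac{\Psi_{i,aq_i^{-2}}}{\Psi_{i,ad^2}}\prod\frac{\Psi_{j,aq_{ij}^{-1}}}{\Psi_{j,b_j}},
&\Bn\Bw^{(i)}_{d,a}&\equiv\frac{\Psi_{i,ad^{-2}}}{\Psi_{i,a\hat q_i^2}}\prod\frac{\Psi_{j,e_j}}{\Psi_{j,aq_{ij}}},\\
\frac{\Bm\Bw^{(i)}_{d,ad^2}}{A_{i,a}}&\equiv\frac{\Psi_{i,a\hat q_i^{2}}}{\Psi_{i,ad^2}}\prod\frac{\Psi_{j,aq_{ij}}}{\Psi_{j,b_j}},
&\frac{\Bn\Bw^{(i)}_{d,a}}{A_{i,a}}&\equiv\frac{\Psi_{i,ad^{-2}}}{\Psi_{i,aq_i^{-2}}}\prod\frac{\Psi_{j,e_j}}{\Psi_{j,aq_{ij}^{-1}}}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:two}
Let $c^2,d^2\notin q^{\BZ}$, and let $(\Bg,\Bh)$ be $(\Bm,\Bw^{(i)}_{d,ad^2})$ or $(\Bn,\Bw^{(i)}_{d,a})$. Then
\begin{equation}\label{eq:two}
[L(\Bg)][L(\Bh)]=[L(\Bg\Bh)]+[L(\Bg\Bh A_{i,a}^{-1})].
\end{equation}
\end{theorem}

The proof needs two lemmas. The first is the super version of a standard fact \cite[Proposition 3.8]{MY}.

\begin{lem}\label{lem:shift}
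If $V$ is a $U_q(\Gaff)$-module in $\BGG$, then $x_{j,n}^-V_{\Bg}\subset\bigoplus_{b\in\BC^{\times}}V_{\Bg A_{j,b}^{-1}}$.
\end{lem}
\begin{proof}
Choose a basis $y_1,\dots,y_r$ of $V_{\Bg}$ in which all $K_l^+(z)$ are upper triangular. Let $X_s$ be the span of the $x_{j,n}^-y_t$ with $n\in\BZ$ and $t\leq s$. It lies in a single weight space, so it is finite-dimensional. By \eqref{eq:Kx}, $X_s$ is stable under $K_l^+(z)$, and the surjection
$$\BC[\sigma^{\pm1}]\longrightarrow X_s/X_{s-1},\qquad\sigma^n\longmapsto x_{j,n}^-y_s,$$
turns multiplication by $g_l(z)(A_{j,\sigma})_l(z)^{-1}\in\BC[\sigma][[z]]$ into the action of $K_l^+(z)$. For $l=j$, the coefficient of $z$ in this series has degree exactly one in $\sigma$. Hence multiplication by $\sigma$ descends to an operator on $X_s/X_{s-1}$, which is surjective and thus invertible. Its generalized eigenspace for an eigenvalue $b$ has $\ell$-weight $\Bg A_{j,b}^{-1}$. So all $\ell$-weights of $X_r$ have this form.
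\end{proof}

\begin{lem}\label{lem:two}
If $c^2\notin q^{\BZ}$, then $\nqc(M^{(i)}_{c,a})|_a=1+A_{i,a}^{-1}$.
\end{lem}
\begin{proof}
Let $v$ be a top vector of $V=M^{(i)}_{c,a}$. By the triangular decomposition and irreducibility, $V$ is generated from $v$ by the $x^-_{j,n}$, and
\begin{itemize}
\item[$(*)$] a vector of weight below the top which is killed by all $x^+_{k,m}$ is zero.
\end{itemize}
Extend the notation $b_j$ to all nodes by $b_i=a$, and $b_j=ac^2$ for $|i-j|>1$. Thus $b_j\notin aq^{\BZ}$ for $j\neq i$. By \eqref{eq:phiA},
$$\phi_j^{\Bm}(z)=\frac{\mu_j-zb_j\mu_j^{-1}}{1-zb_j},\qquad
\phi_j^{\Bm A_{i,a}^{-1}}(z)=\frac{\nu_j-zb_j\nu_j^{-1}}{1-zb_j},$$
where $(\mu_j,\nu_j)$ is $(q_i,\hat q_i^{-1})$ for $j=i$, is $(c_{ij}^{-1},c_{ij}^{-1}q_{ij}^{-1})$ for $j\sim i$, and is $(1,1)$ otherwise. The expansions of $\frac{\mu-zb\mu^{-1}}{1-zb}$ at $0$ and at $\infty$ differ by $(\mu-\mu^{-1})\sum_{n\in\BZ}(zb)^n$. Accordingly we put
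$$\gamma_j=\frac{\mu_j-\mu_j^{-1}}{q_j-q_j^{-1}},\qquad\gamma_j'=\frac{\nu_j-\nu_j^{-1}}{q_j-q_j^{-1}};\qquad\text{then}\quad\gamma_i=1,\quad\gamma_i'=-(-1)^{|\alpha_i|}.$$

Relation \eqref{eq:xx} gives $x^+_{k,m}x^-_{j,n}v=\delta_{jk}\gamma_jb_j^{m+n}v$. By $(*)$,
$$x_{j,n}^-v=b_j^n\,x_{j,0}^-v\qquad\text{for all } j,n.$$
So $x^-_{j,0}v\in V_{\Bm A_{j,b_j}^{-1}}$ by \eqref{eq:Kx}. The vector $u=x^-_{i,0}v$ is non-zero, because $x^+_{k,m}u=\delta_{ik}a^mv$. Again by \eqref{eq:Kx}, the series $K_l^{\pm}(z)$ act on $u$ by the two expansions of $(\Bm A_{i,a}^{-1})_l(z)$. A second application of \eqref{eq:xx} gives
$$x^+_{k,m}x^-_{j,n}u=b_j^n\Big(\delta_{jk}\gamma_j'b_j^m\,u+(-1)^{|\alpha_i||\alpha_j|}\delta_{ik}a^m\,x^-_{j,0}v\Big).$$
For $j=i$ the right side vanishes, so $x^-_{i,n}u=0$ by $(*)$. For $j\neq i$, $(*)$ gives $x^-_{j,n}u=b_j^nx^-_{j,0}u$, and by \eqref{eq:Kx} this vector lies in $V_{\Bm A_{i,a}^{-1}A_{j,b_j}^{-1}}$.

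Let $V^{\circ}$ be the sum of the $V_{\Bm\Ba}$ over $\Ba\in\lCQ^-\setminus\lCQ^-_{aq^{\BZ}}$. It is stable under all $x^-_{j,n}$, by Lemma \ref{lem:shift} and the freeness of $\lCQ^-$. We have just seen that $x^-_{j,n}$ sends $v$ and $u$ into $\BC u$ if $j=i$, and into $V^{\circ}$ if $j\neq i$. Hence $\BC v\oplus\BC u\oplus V^{\circ}$ is stable under all $x^-_{j,n}$, and so equals $V$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:two}.}
Take first $(\Bg,\Bh)=(\Bm,\Bw^{(i)}_{d,ad^2})$ and let $X=L(\Bg)\otimes L(\Bh)$. The zeros of $\Bg$ and $\Bh$ all lie in $aq^{\BZ}$. By Proposition \ref{prop:two-sided}, every composition factor of $X$ is some $L(\Bg\Bh\Ba)$ with $\Ba\in\lCQ^-_{aq^{\BZ}}$. On the other hand, $\xi_{i,ad^2}|_a=1$, so Lemma \ref{lem:two} gives
$$\big((\Bg\Bh)^{-1}\qc(X)\big)\big|_a=1+A_{i,a}^{-1}.$$
Thus only $L(\Bg\Bh)$ and $L(\Bg\Bh A_{i,a}^{-1})$ can occur, each at most once. The first does occur. By \eqref{eq:table}, $\Bg\Bh$ has no pole in $aq^{\BZ}$, so by Lemma \ref{lem:bound} the $\ell$-weight $\Bg\Bh A_{i,a}^{-1}$ of $X$ is not an $\ell$-weight of $L(\Bg\Bh)$. Hence the second occurs as well, which proves \eqref{eq:two}.

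For the other pair, note that $q'_{i'}=\hat q_i^{-1}$ and $(\alpha'_{i'},\alpha'_{j'})'=-(\alpha_i,\alpha_j)$. So \eqref{eq:vee} and the first row of \eqref{eq:table} give
$$\Bn^{\vee}\equiv\Bm'^{\,(i')}_{c,a},\qquad(\Bw^{(i)}_{d,a})^{\vee}\equiv\Bw'^{\,(i')}_{d^{-1},ad^{-2}},\qquad A_{i,a}^{\vee}=A'_{i',a}.$$
The validity of \eqref{eq:two} depends only on the classes of $\Bg$ and $\Bh$ modulo $\equiv$. Therefore the case already proved, applied to $(\Glie',i',d^{-1})$, gives the remaining case through Lemma \ref{lem:dual}.\qed

\section{Main result: asymptotic TQ relations}\label{sec:main}
Following \cite{Z}, let $N^-_{i,a}=L(\Bn^-_{i,a})$, where
$$\Bn^-_{i,a}=\frac{\Psi_{i,a}}{\Psi_{i,a\hat q_i^2}}\prod_{j\sim i}\Psi_{j,aq_{ij}}^{-1}.$$
The module in the first TQ relation is supplied by the following statement, which is \cite[Proposition 5.2]{Z}. We prove it in Section \ref{sec:asym}, independently of Theorem \ref{thm:two}.

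\begin{prop}\label{prop:N}
For every $c\in\BC^{\times}$, the product $\Bn^{(i)}_{c,a}\,\nqc(N^-_{i,a})$ is the $q$-character of a $U_q(\Gaff)$-module $\CN^{(i)}_{c,a}$ in $\BGG$. This module is irreducible when $c^2\notin q^{\BZ}$.
\end{prop}

\begin{theorem}[{\cite[Theorem 5.3]{Z}}]\label{thm:main}
For $i\in I_0$ and $a,c,d\in\BC^{\times}$, the $U_q(\Gaff)$-modules
\begin{align*}
D_i^-&=L\Big(\Bn^{(i)}_{c,a}\Bw^{(i)}_{d,a}A_{i,a}^{-1}\Big(\Bw^{(i)}_{dq_i^{-1},aq_i^{-2}}\prod_{j\sim i}\Bw^{(j)}_{c_{ij}^{-1}q_{ij}^{-1},aq_{ij}^{-1}}\Big)^{-1}\Big),\\
D_i&=L\Big(\Bm^{(i)}_{c,a}\Bw^{(i)}_{d,ad^2}A_{i,a}^{-1}\Big(\Bw^{(i)}_{d\hat q_i^{-1},ad^2}\prod_{j\sim i}\Bw^{(j)}_{c_{ij}^{-1}q_{ij}^{-1},aq_{ij}^{-1}c_{ij}^{-2}}\Big)^{-1}\Big)
\end{align*}
have dimension one, and the following identity holds in $K_0(\BGG)$:
\begin{multline}\label{eq:TQN}
[\CN^{(i)}_{c,a}][\CW^{(i)}_{d,a}]=[\CW^{(i)}_{d\hat q_i,a\hat q_i^2}]\prod_{j\sim i}[\CW^{(j)}_{c_{ij}^{-1},aq_{ij}}]\\
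+[D_i^-][\CW^{(i)}_{dq_i^{-1},aq_i^{-2}}]\prod_{j\sim i}[\CW^{(j)}_{c_{ij}^{-1}q_{ij}^{-1},aq_{ij}^{-1}}].
\end{multline}
When $c^2\notin q^{\BZ}$, we also have
\begin{multline}\label{eq:TQM}
[M^{(i)}_{c,a}][\CW^{(i)}_{d,ad^2}]=[\CW^{(i)}_{dq_i,ad^2}]\prod_{j\sim i}[\CW^{(j)}_{c_{ij}^{-1},aq_{ij}^{-1}c_{ij}^{-2}}]\\
+[D_i][\CW^{(i)}_{d\hat q_i^{-1},ad^2}]\prod_{j\sim i}[\CW^{(j)}_{c_{ij}^{-1}q_{ij}^{-1},aq_{ij}^{-1}c_{ij}^{-2}}].
\end{multline}
\end{theorem}
\begin{proof}
The highest $\ell$-weights of $D_i^-$ and $D_i$ lie in $\BR_U$, and they are $\equiv1$ by the last row of \eqref{eq:table}. So both are one-dimensional $U_q(\Gaff)$-modules.

Suppose for the moment that $c^2,d^2\notin q^{\BZ}$. Then Corollary \ref{cor:separated} applies to the four $\ell$-weights in the last two rows of \eqref{eq:table}. Take $q$-characters in Theorem \ref{thm:two} and divide by $\Bg\Bh$. For the first pair, we may cancel the common factor $\xi_{i,ad^2}$, whose constant term is $1$, to get
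\begin{equation}\label{eq:charM}
\nqc(M^{(i)}_{c,a})=(1+A_{i,a}^{-1})\prod_{j\sim i}\xi_{j,b_j}.
\end{equation}
For the second pair, Proposition \ref{prop:N} gives $\nqc(L(\Bn))=\nqc(N^-_{i,a})$, and we get
\begin{equation}\label{eq:charN}
\nqc(N^-_{i,a})\,\xi_{i,a}=\xi_{i,a\hat q_i^2}\prod_{j\sim i}\xi_{j,aq_{ij}}+A_{i,a}^{-1}\,\xi_{i,aq_i^{-2}}\prod_{j\sim i}\xi_{j,aq_{ij}^{-1}}.
\end{equation}
Observe that $d$ is absent from \eqref{eq:charM}, and that both $c$ and $d$ are absent from \eqref{eq:charN}.

Now let $d$ be arbitrary. By the definition of $\Bw$,
$$\Bw^{(i)}_{\hat q_i,a\hat q_i^2}\Bw^{(i)}_{d,a}=\Bw^{(i)}_{d\hat q_i,a\hat q_i^2},\qquad
\Bw^{(i)}_{q_i,a}\Bw^{(i)}_{d,ad^2}=\Bw^{(i)}_{dq_i,ad^2}.$$
For any $c$, multiply \eqref{eq:charN} by $\Bn^{(i)}_{c,a}\Bw^{(i)}_{d,a}$. By (O3), Proposition \ref{prop:N} and the definition of $D_i^-$, the result is the image of \eqref{eq:TQN} under $\qc$. For $c^2\notin q^{\BZ}$, multiplying \eqref{eq:charM} by $\Bm^{(i)}_{c,a}\Bw^{(i)}_{d,ad^2}\xi_{i,ad^2}$ gives in the same way the image of \eqref{eq:TQM}. We conclude by the injectivity of $\qc$.
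\end{proof}

\begin{rem}
Multiplying \eqref{eq:charN} by $\Bn^-_{i,a}\Psi_{i,a}^{-1}$ gives the TQ relation for negative prefundamental modules \cite[Corollary 5.1]{Z}. In \cite{Z} that relation is a step towards Theorem \ref{thm:main}; here it is a by-product.
\end{rem}

\section{Asymptotic representations}\label{sec:asym}
It remains to construct $\CN^{(i)}_{c,a}$. We need one property of positive prefundamental modules, due to \cite[Theorem 4.1]{FH} in the non-graded case and to \cite[Lemma 4.1]{Z} in ours. A scaling argument proves it without Kirillov--Reshetikhin modules.

\begin{lem}\label{lem:plus}
Every monomial of $\nqc(L^+_{j,b})$ has the form $q^{-\beta}$ with $\beta\in\BQ^+$.
\end{lem}
\begin{proof}
For any $t\in\BC^{\times}$ we have $\Psi_{j,b}\equiv\Bw^{(j)}_{\sqrt t,\,bt}\Psi_{j,bt}$, and therefore
$$\nqc(L^+_{j,b})\leq\xi_{j,bt}\,\nqc(L^+_{j,bt}).$$
The pullback of $L^{\pm}_{j,b}$ by $\Phi_t$ is $L^{\pm}_{j,bt}$. So the right side is obtained from $F=\xi_{j,b}\,\nqc(L^+_{j,b})$ by the substitution $z\mapsto zt$. Thus, if $\Bg(z)$ is a monomial of $\nqc(L^+_{j,b})$, then $\Bg(z/t)$ is a monomial of $F$ for every $t$. All of these have the same weight $\Bg(0)\in q^{-\BQ^+}$, and $F$ has only finitely many monomials of each weight. Hence $\Bg$ does not depend on $z$.
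\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:N}.}
Write $F=\nqc(N^-_{i,a})$. Lemma \ref{lem:bound} applies to $\Bn^-_{i,a}$ and shows that all monomials of $F$ lie in $\lCQ^-_{aq^{\BZ}}$. By \eqref{eq:table},
\begin{equation}\label{eq:nn}
\Bn\equiv\Bn^-_{i,a}\prod_{j\sim i}\Psi_{j,e_j}.
\end{equation}
Let $X=D\otimes N^-_{i,a}\otimes\bigotimes_{j\sim i}L^+_{j,e_j}$, where the one-dimensional module $D$ is chosen so that the top $\ell$-weight of $X$ is $\Bn$. By Lemma \ref{lem:plus},
$$\qc(X)=\sum_{\beta\in\BQ^+}k_{\beta}\,\Bn\,q^{-\beta}F,\qquad k_{\beta}\in\BZ_{\geq0},\quad k_0=1.$$
So the highest $\ell$-weight of each composition factor of $X$ lies in one of the pairwise disjoint sets $\Bn q^{-\beta}\lCQ^-$. The elements of these sets are balanced. By Lemma \ref{lem:bound}, all $\ell$-weights of that composition factor lie in the same set as the highest one. Comparing the terms with $\beta=0$, we find
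$$\Bn F=\sum_{\Ba\in\lCQ^-}m_{\Ba}\,\qc(L(\Bn\Ba)),$$
where $m_{\Ba}$ is the multiplicity of $L(\Bn\Ba)$ in $X$. Each $\Bn\Ba$ belongs to $\BR_U$. Therefore
$$\CN^{(i)}_{c,a}=\bigoplus_{\Ba\in\lCQ^-}L(\Bn\Ba)^{\oplus m_{\Ba}}$$
is a $U_q(\Gaff)$-module with $q$-character $\Bn F$, and in particular it is in $\BGG$. It has $L(\Bn)$ as a summand.

For irreducibility we argue as in \cite[Lemma 7.2]{Z}. By \eqref{eq:nn}, up to a one-dimensional factor, $N^-_{i,a}$ is a composition factor of $L(\Bn)\otimes\bigotimes_{j\sim i}L^-_{j,e_j}$. Hence $F\leq\nqc(L(\Bn))\prod_{j\sim i}\xi_{j,e_j}$. If $c^2\notin q^{\BZ}$, then $\xi_{j,e_j}|_a=1$, and
$$F=F|_a\leq\nqc(L(\Bn))|_a\leq\nqc(L(\Bn)).$$
This forces $\CN^{(i)}_{c,a}=L(\Bn)$.\qed

\begin{rem}
Our module $\CN^{(i)}_{c,a}$ is semisimple, so for $c^2\in q^{\BZ}$ it need not be isomorphic to the inductive limit built in \cite[Section 7]{Z}. The two have the same $q$-character, hence the same class in $K_0(\BGG)$, and \eqref{eq:TQN} holds for either.
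\end{rem}

\end{document}
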